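\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{The Nirenberg problem modulo first spherical harmonics:\\ A necessary and sufficient condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth function $K$ on $\Sn$ differs by a first spherical harmonic from the scalar curvature of a conformal metric if and only if $-K$ is not the support function of a compact convex set. This holds for all $n\ge2$, except that one borderline case is left open when $n=4$. The same criterion holds for the $Q$-curvature of any real order $2\sigma$ with $n>2\sigma+2$. For every $\sigma\in(0,n/2]$ it suffices that $K$ have positive mean, which removes the pinching hypothesis from Aubin's nonlinear Fredholm theorem.
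\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main problem}

Let $(\Sn,g)$, $n\ge2$, be the round unit sphere in $\R^{n+1}$, with its volume normalized to one in all integrals. For $0<\sigma<n/2$ put
\[
\nu=n-2\sigma,\qquad q=2n/\nu,\qquad p=q-1 .
\]
Given $K\in C^\infty(\Sn)$, of arbitrary sign, we consider
\be\label{main}
Pv=Kv^p,\quad v>0\quad\mbox{on }\Sn,
\ee
where $P=P_\sigma/P_\sigma(1)$ and $P_\sigma$ is the conformally covariant operator of order $2\sigma$. Besides covariance, we use two of its properties (see \cite{JLX}):
\begin{itemize}
\item $P$ acts on spherical harmonics of degree $k$ by a number $\lambda_k$, with
\be\label{eig}
\lambda_0=1,\qquad \frac{\lambda_{k+1}}{\lambda_k}=\frac{k+n/2+\sigma}{k+n/2-\sigma}.
\ee
\item The kernel of $P^{-1}$ is a positive multiple of $|x-y|^{-\nu}$.
\end{itemize}
For $\sigma=n/2$, equation \eqref{main} is replaced by
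\be\label{limit}
P_{n/2}u+(n-1)!=(n-1)!\,Ke^{nu},
\ee
which on $\mathbb S^2$ is Nirenberg's equation $-\Delta u+1=Ke^{2u}$. We call $K$ \emph{realizable} if the relevant equation has a smooth solution. This means that a positive multiple of $K$ is the $Q$-curvature of order $2\sigma$ of a conformal metric. For $\sigma=1$ this is the scalar curvature.

Every solution satisfies the Kazdan--Warner identity \cite{KW,BE,CY95,JLX}
\be\label{KW}
\int_{\Sn}(XK)\,v^q=0\quad\mbox{for all conformal Killing fields }X,
\ee
with $e^{nu}$ in place of $v^q$ when $\sigma=n/2$. In particular, $1+\ell$ is not realizable if $\ell\neq0$ belongs to the space $\cH$ of first spherical harmonics. This $(n+1)$-dimensional space is the cokernel of the linearized equation at the round metric. The question studied here is: \emph{For which $K$ is there an $\ell\in\cH$ such that $K+\ell$ is realizable?}

\subsection{Conformal geometry and known results}

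\noindent\textbf{(i) Sufficient conditions.} Moser \cite{Mo} proved that an even function on $\mathbb S^2$ which is positive somewhere is realizable. Conditions on the critical points of $K$ were found by Chang--Yang \cite{CY87}, Han \cite{H} and Chang--Liu \cite{CLiu} for $n=2$, by Bahri--Coron \cite{BC} and Schoen--Zhang \cite{SZ} for $n=3$, and by Chang--Yang \cite{CY91} and Li \cite{Li95,Li96} in higher dimensions. Jin--Li--Xiong \cite{JLX} treated all $\sigma\in(0,n/2)$. These theorems assume symmetry, closeness to a constant, flatness or nondegeneracy. See also Anderson \cite{An} and Li--Nguyen--Wang \cite{LNW}.

\medskip
\noindent\textbf{(ii) Obstructions.} The necessary conditions coming from \eqref{KW} are not sufficient; see Chen--Li \cite{ChL} and Han--Li \cite{HL}. For $\sigma=1$, Chen and Li excluded the nonconstant rotationally symmetric functions that are monotone where they are positive.

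\medskip
\noindent\textbf{(iii) Nonlinear Fredholm theorems.} The study of the question above goes back to Aubin \cite{Au}. For $\sigma=1$ he found such an $\ell$ when $n=2$ and $\int K>0$, and when $n\ge3$ and $0<\max K<4^{1/(n-2)}\min K$. Hebey \cite{He} dispensed with the pinching by allowing corrections $\ell\circ\varphi$, where $\varphi$ is a conformal map depending on $K$. Aubin's proof rests on a Sobolev inequality for functions with center of mass zero. Sharp forms of that inequality have recently been proved in \cite{FJWX,WYY}.

\subsection{Our main results}

Set
\[
A=A_K=\nabla^2K+Kg,\qquad T=\operatorname{tr}A=\Delta K+nK .
\]
Both depend only on the class of $K$ modulo $\cH$.

\begin{defn}
We call $K$ concave if $A_K\le0$ on $\Sn$. Equivalently, the $1$-homogeneous extension of $K$ is concave on $\R^{n+1}$, that is, $-K$ is the support function of a compact convex set.
\end{defn}

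\begin{thm}\label{thmA}
Suppose that $n>2\sigma+2$, or that $\sigma=1$ and $n\in\{2,3\}$. For $K\in C^\infty(\Sn)$ the following are equivalent:
\begin{itemize}
\item[(a)] $K+\ell$ is realizable for some $\ell\in\cH$;
\item[(b)] $K$ is not concave, i.e., $\nabla^2K+Kg$ has a positive eigenvalue at some point.
\end{itemize}
If $\sigma=1$ and $n=4$, then (a) implies (b), and (b) implies (a) provided that $\max(\Delta K+4K)\ne0$.
\end{thm}

For scalar curvature in dimensions $n\neq4$, the question is thus answered with no hypothesis on the sign, the size or the critical points of $K$. The theorem does not decide whether $K$ itself is realizable. We do not know whether (b) implies (a) in the excluded four-dimensional case, nor whether the equivalence holds for the other pairs with $n\le2\sigma+2$. The next result, however, holds for all orders.

\begin{thm}\label{thmB}
Let $n\ge2$, $0<\sigma\le n/2$ and $K\in C^\infty(\Sn)$. If $\Delta K+nK$ is positive somewhere, then $K+\ell$ is realizable for some $\ell\in\cH$.
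\end{thm}

Since $\int T=n\int K$, and $T\equiv0$ only for $K\in\cH$, we obtain

\begin{cor}\label{cor}
Let $n\ge2$ and $0<\sigma\le n/2$. If $K\in C^\infty(\Sn)\setminus\cH$ and $\int K\ge0$, then $K+\ell$ is realizable for some $\ell\in\cH$.
\end{cor}

This contains both of Aubin's existence statements. The implication from (a) to (b) is the following obstruction.

\begin{thm}\label{thmC}
Suppose that $n\ge2\sigma+2$ or $\sigma=1$. Then no concave function is realizable.
\end{thm}

Unlike the functions in \cite{ChL}, concave functions need not be rotationally symmetric. They may be positive somewhere and have several local maxima. An example is $2bx_{n+1}-(b^2x_{n+1}^2+\sum_{i\le n}i\,x_i^2)^{1/2}$ with $b>0$ small.

\medskip

The idea behind the existence results is as follows. By a choice of $\ell$, any point $a$ can be made a critical point of $K+\ell$ with any prescribed value $c$, and the Hessian there is $A(a)-cg$. If $T(a)>0$, some $c>0$ makes this Hessian trace free, and one bubble can be placed at $a$. If $T\le0$ everywhere but $A(a)$ has a positive eigenvalue, we instead balance two bubbles against each other, in a configuration that depends on the sign of $\nu-2$. On $\mathbb S^2$ this second step is replaced by a count of critical points.

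Section \ref{sec2} contains the finite dimensional reductions and the proof of Theorem \ref{thmB}. The techniques there are classical: the one-bubble argument follows Chang--Yang \cite{CY91}, and the two-bubble expansions follow Bahri \cite{Ba}. Balances between $\Delta K$ and the interaction of bubbles appear in Li \cite{Li96} and Wei--Yan \cite{WY}. In Section \ref{sec3} we study the tensor $A$ and prove Theorem \ref{thmC}. The proof of Theorem \ref{thmA} is completed in Section \ref{sec4}.

\section{Local analysis}\label{sec2}

Put
\[
Y(x)=\nabla K(x)+K(x)x,\qquad K_a(x)=K(x)-Y(a)\cdot x\quad(a\in\Sn).
\]
Then $K_a\in K+\cH$, $K_a(a)=0$, $\nabla K_a(a)=0$ and $\nabla^2K_a(a)=A(a)$. Positive multiples of realizable functions are realizable.

\subsection{One bubble}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $a$ with $c_0=T(a)/n>0$. For $\xi\perp a$, $|\xi|\le1$, $|\eta|\le c_0/2$ and small $\delta>0$, let
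\[
\kappa=K_a+(c_0+\eta)\,a\cdot x+\delta\,\xi\cdot x .
\]
In stereographic coordinates $z\in\R^n$ centered at $a$, we have $\nabla_z\kappa(0)=2\delta\xi$ and $\Delta_z\kappa(0)=-4n\eta$. As $\delta\to0$, the smooth function $\tilde\kappa(z)=\kappa(\delta z)/(c_0+\eta)$ tends to $1$ in $L^s(\Sn)$ for every $s<\infty$. All limits in this proof are uniform in $(\xi,\eta)$.

Let $\sigma<n/2$. By \eqref{eig}, $\ker(P-p)=\cH$. The implicit function theorem therefore gives $(v,\zeta)\in C^0(\Sn)\times\R^{n+1}$, continuous in $(\xi,\eta)$ and tending to $(1,0)$, such that
\[
v=P^{-1}\big((\tilde\kappa+\zeta\cdot x)v^p\big),\qquad \int xv=0 .
\]
By elliptic regularity $v$ is smooth. For $\sigma=n/2$ we solve \eqref{limit} in $H^n(\Sn)$ in the same way, using $\ker(P_{n/2}-n!)=\cH$. In both cases a constant multiple of the volume measure of the solution is $d\mu=(1+o(1))(1+|z|^2)^{-n}dz$, uniformly in $z$.

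Let $X_0=z\cdot\nabla_z$ and $X_j=\pa_{z_j}$. Their divergences on $\Sn$ form a basis of $\cH$, so the matrix $(\int X_jx_k\,d\mu)$ is invertible for small $\delta$. By \eqref{KW}, we have $\zeta=0$ once $\int X_j\tilde\kappa\,d\mu=0$ for $j=0,\dots,n$.

Since $|z|$ is $\mu$-integrable, Taylor's formula and dominated convergence give
\[
\delta^{-1}\int(\nabla_z\kappa)(\delta z)\,d\mu=C_n\xi+o(1),\qquad C_n>0 .
\]
Let $m_\delta=\int\min\{|\delta z|^2,1\}\,d\mu$. It is of order $\delta^2$ for $n\ge3$, and of order $\delta^2|\log\delta|$ for $n=2$. The function $z\cdot\nabla_z\kappa$ is bounded, and $\mu\{|\delta z|\ge r\}=o(m_\delta)$ for each fixed $r>0$. Hence
\[
m_\delta^{-1}\int\delta z\cdot(\nabla_z\kappa)(\delta z)\,d\mu=\tfrac1n\Delta_z\kappa(0)+o(1)=-4\eta+o(1).
\]
By Brouwer's theorem both integrals vanish for some $(\xi,\eta)$. Then $\tilde\kappa$ is realizable, and by conformal covariance so is $\kappa$.
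\end{proof}

\subsection{Two bubbles}

Let $n\ge3$ and $\sigma<n/2$. On $H^\sigma(\Sn)$ we use the inner product $\langle u,v\rangle=\int uPv$ and the functional
\[
I(v)=\frac12\|v\|^2-\frac1q\int\kappa v_+^q ,
\]
where $\kappa$ varies in a bounded subset of a finite dimensional space of smooth functions. For $x_i\in\Sn$ and small $\delta_i>0$, $i=1,2$, let
\[
r_i=|x-x_i|,\qquad U_i=\Big(\frac{\delta_i}{\delta_i^2+(1-\delta_i^2)r_i^2/4}\Big)^{\nu/2}.
\]
Thus $PU_i=U_i^p$ and $\int U_i^q=1$. We assume $k_i:=\kappa(x_i)>0$ and set
\begin{gather*}
\al_i=k_i^{-\nu/4\sigma},\quad W_i=\al_iU_i,\quad W=W_1+W_2,\quad \omega_i=\kappa/k_i-1,\\
d=|x_1-x_2|,\quad \va_i=(\delta_i/d)^{\nu/2},\quad \va=\va_1\va_2 .
\end{gather*}
The symbol $\pa$ stands for $\delta_i\pa_{\delta_i}$, or for $\delta_i$ times a derivative in $x_i$ along a unit vector. The functions $Z=\pa U_i$ satisfy $|Z|\le CU_i$ and $PZ=pU_i^{p-1}Z$.

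We recall the usual interaction estimates. As $\va_1,\va_2\to0$,
\be\label{inter}
\int U_1^{q-\beta}U_2^\beta+\int U_2^{q-\beta}U_1^\beta\le C\va^\beta\quad(0<\beta<q/2),\qquad
\pa\langle U_1,U_2\rangle=(b_2+o(1))\,\pa\va,
\ee
where $b_2=b_2(n,\sigma)>0$. For $\beta=q/2$ the first bound holds with an extra factor $|\log\va|$. These follow by mapping one bubble conformally to $1$. The other then becomes $(\chi-\sqrt{\chi^2-1}\,e\cdot x)^{-\nu/2}$, where $|e|=1$ and
\[
\chi=\frac{\delta_1^2+\delta_2^2}{2\delta_1\delta_2}+\frac{(1-\delta_1^2)(1-\delta_2^2)d^2}{8\delta_1\delta_2}.
\]
Fix $1<\gamma\le\min\{p,2\}$. Errors will be measured by
\begin{align*}
R&=\Big\|\sum_i\al_i|\omega_i|U_i^p+|\kappa|(W^p-W_1^p-W_2^p)\Big\|_{L^{q/p}},\\
S&=\sum_{i\ne j}\int\big(\al_1\al_2|\omega_i|U_i^pU_j+|\kappa|W_i^{q-\gamma}W_j^\gamma\big).
\end{align*}

\begin{prop}\label{red}
Suppose that $\va_1$, $\va_2$, $R$ and $\|\omega_iU_i^{p-1}\|_{L^{n/2\sigma}}$ tend to zero. Then there is $v=W+\phi$, with $\|\phi\|\le CR$, such that $F=I(v)$ is a $C^1$ function of $(x_1,x_2,\delta_1,\delta_2,\kappa)$ with the following properties.

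\smallskip\noindent
(i) If the derivatives of $F$ in all the $x_i$ and $\delta_i$ vanish, then $Pv=\kappa v_+^p$.

\smallskip\noindent
(ii) The derivative of $F$ with respect to $\kappa$ in the direction $f$ is $-\frac1q\int fv_+^q$.

\smallskip\noindent
(iii) With $b_1=2/(q(n-2))$,
\begin{align}
\delta_i\pa_{\delta_i}F&=-2b_1k_i^{-\frac n{2\sigma}}\big(\Delta\kappa(x_i)+o(1)\big)\delta_i^2-\frac\nu2(b_2+o(1))\al_1\al_2\va+O(R^2+S),\label{Fd}\\
\nabla_{x_i}F&=-\frac1qk_i^{-\frac n{2\sigma}}\big(\nabla\kappa(x_i)+O(\delta_i^2)\big)-(b_2+o(1))\al_1\al_2\nabla_{x_i}\va+O\Big(\frac{R^2+S}{\delta_i}\Big).\label{Fx}
\end{align}
\end{prop}

\begin{proof}
Let $\cZ$ be the orthogonal complement of $\{U_1,U_2\}$ in the span of $U_1$, $U_2$ and all the $Z$.

\smallskip
Step 1. We have $\kappa W_i^{p-1}=U_i^{p-1}+o(1)$ in $L^{n/2\sigma}$, and the bubbles concentrate on disjoint sets. Hence $\kappa W^{p-1}=U_1^{p-1}+U_2^{p-1}+o(1)$ in $L^{n/2\sigma}$. Consequently $I''(W)=1-\mathcal T_1-\mathcal T_2+o(1)$, where $\mathcal T_i\phi=pP^{-1}(U_i^{p-1}\phi)$.

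Each $\mathcal T_i$ is conformally conjugate to the compact operator $pP^{-1}$. It equals $p$ on $U_i$, equals $1$ on the $\pa U_i$, and lies between $0$ and $p/\lambda_2<1$ on their orthogonal complement. By compactness and $\va\to0$, we have $\|\mathcal T_1\mathcal T_2\|\to0$. So $I''(W)$ is uniformly nondegenerate on $\cZ^\perp$. Moreover, $I''(W+\phi)\to I''(W)$ uniformly as $\|\phi\|\to0$, because $\kappa$ is bounded in $L^\infty$ and $\kappa W^{p-1}$ in $L^{n/2\sigma}$. Finally,
\be\label{res}
PW-\kappa W^p=-\sum_i\al_i\omega_iU_i^p-\kappa(W^p-W_1^p-W_2^p)
\ee
shows that $\|I'(W)\|\le CR$. The contraction principle gives a unique small $\phi\in\cZ^\perp$ with $\nabla I(W+\phi)\in\cZ$. It is $C^1$ in the parameters, and $\|\phi\|+\|I'(v)\|\le CR$.

\smallskip
Step 2. The space $\cZ$ does not depend on $\kappa$, and $v\in\cZ^\perp$. This proves (ii). Differentiating $\phi\perp\cZ$, we see that the component of $\pa\phi$ in $\cZ$ is $O(\|\phi\|)$. Since $I'(v)U_i=0$,
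\be\label{dF}
\pa F=\al_iI'(v)Z+O(\|I'(v)\|\,\|\phi\|).
\ee
Now $\al_i\ge1/C$ and $\|I'(v)\|\le C\max_Z|I'(v)Z|$, so (i) follows.

\smallskip
Step 3. We have the pointwise bounds
\begin{gather*}
\al_i|(U_i^{p-1}-\kappa W^{p-1})Z|\le C\al_i|\omega_i|U_i^p+C|\kappa|(W^p-W_1^p-W_2^p),\\
\al_i|Z|\,|v_+^p-W^p-pW^{p-1}\phi|\le C(W^{p-1}\phi^2+|\phi|^q).
\end{gather*}
With \eqref{dF} they give $\pa F=\al_iI'(W)Z+O(R^2)$. For $j\ne i$,
\[
W_i\,|W^p-W_1^p-W_2^p-pW_i^{p-1}W_j|\le C(W_1^{q-\gamma}W_2^\gamma+W_2^{q-\gamma}W_1^\gamma).
\]
Testing \eqref{res} with $\al_iZ$ therefore yields
\[
\pa F=-\frac1qk_i^{-\frac n{2\sigma}}\,\pa\!\int\kappa U_i^q-\al_1\al_2\,\pa\langle U_1,U_2\rangle+O(R^2+S).
\]
By Taylor's formula,
\[
\delta_i\pa_{\delta_i}\int\kappa U_i^q=\frac4{n-2}(\Delta\kappa(x_i)+o(1))\delta_i^2,\qquad
\nabla_{x_i}\int\kappa U_i^q=\nabla\kappa(x_i)+O(\delta_i^2).
\]
Together with \eqref{inter}, this proves (iii).
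\end{proof}

In applying (ii) we will use
\be\label{mom}
|v_+^q-W_1^q-W_2^q|\le C(W^p|\phi|+|\phi|^q+W_1^pW_2+W_2^pW_1).
\ee
In dimensions three and four some $k_i$ will tend to zero, and we need explicit error bounds.

\begin{lem}\label{err}
Let $\sigma=1$, $n\in\{3,4\}$, $\gamma=2$, and let $\va_1,\va_2$ be small. Put $L=|\log(\delta_1\delta_2)|$ and $\theta_i=(\delta_i|\nabla\kappa(x_i)|+\delta_i^2)/k_i$. Then $\|\omega_iU_i^{p-1}\|_{L^{n/2}}\le C\theta_iL$, and
\[
R\le C\sum_{i\ne j}\al_i(\theta_i+\va+\theta_j\va_i),\qquad
S\le CL\sum_{i\ne j}\big(\al_1\al_2\theta_i\va+\al_i^2\va^2+\al_i^2\theta_j\va_i^2\big).
\]
\end{lem}

\begin{proof}
Let $V_i=(\delta_i^2+r_i^2)^{-1}$. From $|\omega_i|\le C\theta_i(1+r_i^2/\delta_i^2)$ we get
\[
|\omega_i|U_i^{p-1}\le C\theta_iV_i,\qquad |\kappa|W_i^{p-1}\le U_i^{p-1}+C\theta_iV_i .
\]
Also $W^p-W_1^p-W_2^p\le C\sum_{i\ne j}W_j^{p-1}W_i$. The lemma now follows from \eqref{inter} and the bounds
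\begin{gather*}
\|V_i\|_{L^{n/2}}\le CL,\qquad \|V_iU_i\|_{L^{q/p}}\le C,\qquad \|V_jU_i\|_{L^{q/p}}\le C\va_i,\\
\int V_iU_iU_j\le CL\va,\qquad \int V_jU_i^2\le CL\va_i^2\qquad(i\neq j),
\end{gather*}
which are obtained by direct integration.
\end{proof}

\subsection{Critical points of the reduced functional}

The derivatives of $F$ in different variables will be of different sizes. We handle this by a version of Wa\.zewski's principle; compare \cite{Co}. A matrix is called hyperbolic if it has no eigenvalue on the imaginary axis. A block triangular matrix whose diagonal blocks are symmetric and invertible is hyperbolic.

\begin{lem}\label{crit}
Let $M$ be a compact manifold, possibly with boundary, and let $\mathcal O\subset\R^k$ be open. Let $V:M\times\mathcal O\to\R^k$ and $y^0:M\to\mathcal O$ be smooth, with $V(e,y^0(e))=0$ and $D_yV(e,y^0(e))$ hyperbolic for all $e\in M$. Let $M_j\subset M$ be nonempty compact smooth domains, and let $F_j\in C^1(M_j\times\mathcal O)$ have positive outer normal derivative on $\pa M_j\times\mathcal O$. Suppose that $D_j\nabla_yF_j-V\to0$ uniformly, for some positive diagonal matrices $D_j$. Then $F_j$ has a critical point for large $j$.
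\end{lem}

\begin{proof}
Write $y-y^0(e)=y^++y^-$, according to the sign of the real parts of the eigenvalues of $D_yV$. Choose adapted norms depending smoothly on $e$. For small $r$, the field $(0,-V)$ enters
\[
N=\{e\in M_j,\ |y^+|\le r,\ |y^-|\le r\}
\]
strictly through $|y^+|=r$, and leaves strictly through $N^-=N\cap\{|y^-|=r\}$. For large $j$ and small $\eta_j>0$, the same holds for $-(\eta_j\nabla_eF_j,D_j\nabla_yF_j)$. This field also points strictly inward along $\pa M_j$.

If $F_j$ had no critical point in $N$, it would decrease at a uniform rate along a smooth approximation of this field. The flow would then deform $N$ onto $N^-$. But $H_*(N,N^-;\mathbb Z_2)\neq0$ by the Thom isomorphism.
\end{proof}

We also note that, for $\beta_1,\beta_2,\beta_3>0$ and $\nu\ne2$, the function
\be\label{h}
h(s_1,s_2)=\beta_1e^{2s_1}+\beta_2e^{2s_2}-\beta_3e^{\nu(s_1+s_2)/2}
\ee
has exactly one critical point, which is nondegenerate. Indeed, after taking logarithms, $\nabla h=0$ is a linear system with determinant $4-2\nu$.

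\section{Global analysis on the sphere}\label{sec3}

\subsection{The tensor $A$}

Extend $K$ to $\R^{n+1}$ as a $1$-homogeneous function. At $x\in\Sn$ its gradient is $Y(x)$. Its Hessian equals $A(x)$ on $x^\perp$ and annihilates $x$.

\begin{lem}\label{point}
Suppose that $K$ is not concave and $T\le0$ on $\Sn$.

\smallskip\noindent
(i) There is a point $a$ at which $T(a)<0$ and $A(a)$ has a positive eigenvalue.

\smallskip\noindent
(ii) If $n=4$, then $A$ has arbitrarily small positive eigenvalues.
\end{lem}

\begin{proof}
(i) Let $\Omega\neq\emptyset$ be the open set where $A$ has a positive eigenvalue, and suppose that $T=0$ on $\Omega$. Then $\Omega\ne\Sn$, since otherwise $K\in\cH$. On $\pa\Omega$ we have $A\le0$ and $T=0$, so $A=0$ there. In the cone over $\Omega$, each second derivative $f$ of $K$ is harmonic and homogeneous of degree $-1$. Thus $\Delta_gf=(n-2)f$ in $\Omega$ and $f=0$ on $\pa\Omega$. The maximum principle gives $A=0$ in $\Omega$, a contradiction.

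(ii) Otherwise the positive eigenspaces of $A$ form a continuous subbundle of $T\mathbb S^4$, of rank $1$, $2$ or $3$. It is orientable, and its Euler class lies in a trivial cohomology group. Then the Euler class of $T\mathbb S^4$ vanishes, which is false.
\end{proof}

\subsection{Nonexistence for concave functions}

If $K$ is concave, then
\be\label{conc}
K(z)\le Y(x)\cdot z\quad\mbox{for all }x,z\in\Sn .
\ee

\begin{lem}\label{hardy}
If $n\ge2\sigma+2$, then $\big|\int x\,vPv\big|\le\int vPv$ for all $v\in C^\infty(\Sn)$.
\end{lem}

\begin{proof}
Let $|e|=1$, and expand $v=\sum v_k$ in spherical harmonics. Then
\[
\int(e\cdot x)\,vPv=\sum_{k\ge0}(\lambda_k+\lambda_{k+1})\int(e\cdot x)\,v_kv_{k+1}.
\]
Put $s=k+n/2$. Consider multiplication by $e\cdot x$, projected to a map from degree $k$ to degree $k+1$ with the $L^2$ norms. By the recurrence for Gegenbauer polynomials, the squares of its singular values are
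\[
\frac{(k-j+1)(k+j+n-1)}{(2k+n-1)(2k+n+1)}=\frac{s^2-(j+n/2-1)^2}{4s^2-1}\le\frac{s^2-\sigma^2}{4s^2-1},\qquad 0\le j\le k.
\]
By \eqref{eig}, $\lambda_k+\lambda_{k+1}=2s(s^2-\sigma^2)^{-1/2}\sqrt{\lambda_k\lambda_{k+1}}$. Hence the $k$-th term is at most
\[
\frac{2s}{\sqrt{4s^2-1}}\|v_k\|\|v_{k+1}\|\le\frac s{2s-1}\|v_k\|^2+\frac s{2s+1}\|v_{k+1}\|^2 .
\]
After summation, the coefficient of $\|v_k\|^2$ is $\frac s{2s-1}+\frac{s-1}{2s-1}=1$ for $k\ge1$, and $\frac n{2n-2}\le1$ for $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $K$ is concave and realizable.

\medskip\noindent\emph{Case 1.} $n\ge2\sigma+2$.

By \eqref{KW}, $\int\nabla K\,v^q=0$ in $\R^{n+1}$. Therefore
\[
m:=\int Yv^q=\int xKv^q=\int x\,vPv .
\]
Integrating \eqref{conc} in $x$ gives $K(z)\int v^q\le m\cdot z$. Integrating next in $z$,
\[
0<\int vPv=\int Kv^q\le\frac{\int(m\cdot z)\,v^q}{\int v^q}.
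\]
So $m\ne0$, and the last quotient is strictly less than $|m|$. This contradicts Lemma \ref{hardy}.

\medskip\noindent\emph{Case 2.} $\sigma=1$.

We show that concavity allows the moving spheres argument of Chen--Li \cite{ChL} to be used. Let $e$ be a maximum point of $K$. Then $K(e)>0$ and $Y(e)=K(e)e$. By \eqref{conc},
\[
K(x)\le K(e)\,e\cdot x,\qquad Y(x)\cdot e\ge K(e).
\]
Write $e\cdot x=\tanh t$, and regard $K$ as a function of $t$ along each meridian. The first inequality gives $K\le0$ for $t\le0$. For $t\ge0$,
\[
\nabla K\cdot e=Y\cdot e-K\,e\cdot x\ge K(e)(1-\tanh^2t)>0 .
\]
Applying \eqref{conc} with $z=x-2(e\cdot x)e$ gives $K(-t)<K(t)$ for $t>0$. Together these facts imply
\be\label{mono}
K(2\tau-t)<K(t)\quad\mbox{whenever }t>\tau\ge0 .
\ee

Let $n\ge3$. Denote by $\psi_\tau$ the conformal reflection $t\mapsto2\tau-t$, and put
\[
v_\tau=|\psi_\tau'|^{\nu/2}\,v\circ\psi_\tau,\qquad f_\tau=v-v_\tau .
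\]
On the cap $\Omega_\tau=\{e\cdot x>\tanh\tau\}$, \eqref{mono} gives
\[
Pf_\tau>(K\circ\psi_\tau)(v^p-v_\tau^p)=:b_\tau f_\tau,\qquad f_\tau|_{\pa\Omega_\tau}=0 ,
\]
where $b_\tau$ is bounded and has the sign of $K\circ\psi_\tau$. Since $b_0\le0$, we have $f_0\ge0$ in $\Omega_0$. The set of $\tau\ge0$ with $f_\tau\ge0$ in $\Omega_\tau$ is closed. It is also open, by the strong maximum principle and Hopf's lemma. Thus $v(e)\ge v_\tau(e)=\exp(\nu\tau)\,v(-e)$ for all $\tau\ge0$, which is absurd.

For $n=2$ the same argument applies to $f_\tau=u-u\circ\psi_\tau-\log|\psi'_\tau|$, with $-\Delta$ in place of $P$.
\end{proof}

\section{Existence}\label{sec4}

By Theorem \ref{thmC}, (a) implies (b) in Theorem \ref{thmA}. For the converse, Theorem \ref{thmB} allows us to assume that
\[
K\mbox{ is not concave, and }T\le0\mbox{ on }\Sn .
\]
Points near $a$ are written in normal coordinates at $a$, and $\xi,z,w\in T_a\Sn$. In the first three subsections the rescaled variables stay in a fixed small neighborhood of the zeros of the limiting field, and all estimates are uniform there.

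\subsection{The case $n>2\sigma+2$}

Multiplying $K$ by a positive constant, we may fix $a$ such that the largest eigenvalue of $A=A(a)$ is $1$. For $\rho\to0$ let $\delta=\rho^{\nu/(\nu-2)}=o(\rho)$, and take
\[
\kappa=a\cdot x+tK_a+\rho\,\xi\cdot x,\qquad x_{1,2}=\rho(z\pm w),\qquad \delta_i=\delta e^{s_i},
\]
with $t$ and $|w|$ near $1$. Then $\kappa\in tK+\cH$, $k_i=1+O(\rho^2)$, and $\va$ is comparable to $\delta^2$. Moreover,
\[
\nabla\kappa(x_{1,2})=\rho\big(\xi+(tA-1)(z\pm w)\big)+O(\rho^2),\qquad \Delta\kappa(x_i)=tT(a)-n+o(1).
\]

\smallskip
Step 1. We claim that $R=o(\delta)$ and $S=o(\delta^2)$.

We have $|\omega_i|\le C(\rho r_i+r_i^{3/2})$, and $\|r_i^\beta U_i^p\|_{L^{q/p}}\le C\delta^\beta$ for $0\le\beta\le3/2$. If $\frac12<\beta<\min\{1,\frac p2\}$, then
\[
W^p-W_1^p-W_2^p\le C\sum_{i\ne j}W_i^{p-\beta}W_j^\beta,
\]
and by \eqref{inter} the right side is $O(\va^\beta)$ in $L^{q/p}$. This proves the claim for $R$.

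For $S$, take $1<\gamma<\min\{2,q/2\}$. Its second term is then $O(\va^\gamma)$. Splitting the first term at $r_i=\sqrt\rho$ bounds it by $C\sqrt\rho\,\va+C(\delta/\sqrt\rho)^n=o(\va)$. Finally, $\omega_iU_i^{p-1}\to0$ in $L^{n/2\sigma}$, so Proposition \ref{red} applies.

\smallskip
Step 2. If $|f|\le C|x-a|$, then \eqref{mom} gives
\[
\int f\,(v_+^q-W_1^q-W_2^q)=O(\rho R+R^q+\va)=o(\rho^2).
\]
Apply this with $f=K_a$ and $f=\xi\cdot x$. By Proposition \ref{red}(ii),
\[
-q\rho^{-2}\pa_tF\to Az\cdot z+Aw\cdot w,\qquad -q\rho^{-2}\nabla_\xi F\to2z .
\]
By \eqref{Fx}, $-q\nabla_{x_i}F=\nabla\kappa(x_i)+o(\rho)$. Let $\tilde F=F+t\rho^2/q$. In the variables $(z,\xi,w,t)$ we obtain $-q\rho^{-2}\nabla\tilde F\to\nabla G$, where
\[
G=2\xi\cdot z+(tA-1)z\cdot z+(tA-1)w\cdot w-t .
\]
By \eqref{Fd}, $\delta^{-2}\nabla_s\tilde F\to\nabla_sh$, where $h$ is given by \eqref{h} with
\[
\beta_1=\beta_2=b_1(n-tT(a))>0,\qquad \beta_3=b_2|2w|^{-\nu}.
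\]
Let $M$ be the unit sphere of $\ker(A-1)$. Write $w=re+w'$, with $e\in M$ and $w'\perp\ker(A-1)$. Then
\[
G=2\xi\cdot z+(tA-1)z\cdot z+(tA-1)w'\cdot w'+(t-1)(r^2-1)-1 .
\]
In the variables $(z,\xi,w',r,t)$ it has the nondegenerate critical point $(0,0,0,1,1)$, and it does not depend on $s$. Lemma \ref{crit} now gives a critical point of $\tilde F$ for small $\rho$. Since $\tilde F-F$ does not depend on $x_i$ or $\delta_i$, we have found a solution of $Pv=\kappa v_+^p$.

\smallskip
Step 3. It remains to prove that $v>0$. This needs an argument, as $\kappa$ changes sign and $\sigma$ may exceed $1$.

We use the following estimate of Li \cite{Li04}; see \cite[Theorem 2.1]{JLX}. Let $m>q$, and let $f\in L^q(B_3)$ and $V$ be nonnegative, with
\[
f(x)\le\int_{B_3}|x-y|^{-\nu}V(y)f(y)\,dy+f_0(x)\quad\mbox{in }B_2 .
\]
If $\|V\|_{L^{n/2\sigma}(B_3)}$ is small, depending on $n,\sigma,m$, then $\|f\|_{L^m(B_1)}\le C(\|f\|_{L^q(B_3)}+\|f_0\|_{L^m(B_2)})$.

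Fix a cap $B$ centered at $a$ on which $\kappa>0$. As $\rho\to0$, we have $\int v_+^p\to0$, and $v\to0$ in $L^q_{loc}(\Sn\setminus\{a\})$. The estimate with large $m$, followed by H\"older's inequality, shows that $v_+\to0$ uniformly outside $B$. Hence
\[
|v-v_0|\le o(1)P^{-1}v_+,\qquad\mbox{where }v_0=P^{-1}(1_B\kappa v_+^p)>0 .
\]
Since $\int|x-z|^{-\nu}|z-y|^{-\nu}dz\le C|x-y|^{-\nu}$, we have $P^{-1}v_0\le Cv_0$. Iteration gives $v_+\le2v_0$, and then $v\ge v_0/2>0$. The same local estimate, on small balls, shows that $v$ is bounded. It is therefore smooth, and $\kappa$ is realizable.

\subsection{The case $\sigma=1$, $n=3$}

When $\sigma=1$, a nonzero solution of $Pv=\kappa v_+^p$ is nonnegative, as one sees by testing with its negative part. It is then smooth and positive by regularity and the strong maximum principle. So here and in the next subsection it suffices to find a critical point of $F$.

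Take $a$ as in Lemma \ref{point}(i), so that $\max K_a>0$. Choose positive regular values $t_j\uparrow\max K_a$, and let $M_j=\{K_a\ge t_j\}$ and $M=M_1$. Then $a\notin M$, and $\Delta K_a=T-3K_a<0$ on $M$. For $c=c_j\to0$ take
\begin{gather*}
\kappa=K_a+c\,a\cdot x+c^{7/8}\xi\cdot x,\qquad x_1=c^{7/8}z,\qquad x_2\in M_j,\\
\delta_1=c^{7/8}e^{s_1},\qquad \delta_2=c^{1/8}e^{s_2}.
\end{gather*}
Then $k_1=c(1+o(1))$ and $\nabla\kappa(x_1)=c^{7/8}(\xi+A(a)z+o(1))$. The quantities $\al_1,\al_2,\va_1,\va_2$ are comparable to $c^{-1/4},1,c^{7/16},c^{1/16}$ respectively. Also $\theta_1=O(c^{3/4})$, and $\theta_2=o(c^{1/8})$ because $\max_{M_j}|\nabla K_a|\to0$. By Lemma \ref{err}, Proposition \ref{red} applies and $R^2+S=o(c^{1/4})$.

Let $x'$ be the projection of $x$ onto $T_a\Sn$. Since $\|v-W_1\|\le C$,
\[
\int x'v_+^6=\int x'W_1^6+O(\al_1^5\delta_1+1)=c^{-3/2+7/8}(z+o(1)).
\]
Proposition \ref{red} now gives
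\[
c^{-1/4}\nabla_{(z,\xi)}F\to-\tfrac16\big(\xi+A(a)z,\ z\big),\qquad c^{-1/4}\nabla_sF-\nabla_sh\to0 .
\]
Here $h$ is given by \eqref{h} with $\nu=1$ and the positive coefficients
\[
\beta_1=-b_1T(a),\qquad \beta_2=-b_1\frac{\Delta K_a(x_2)}{K_a(x_2)^{3/2}},\qquad \beta_3=\frac{b_2}{K_a(x_2)^{1/4}|a-x_2|}.
\]
Finally, \eqref{Fx} gives $\nabla_{x_2}F=-\frac16K_a^{-3/2}\nabla K_a+O(c^{1/8})$. This points strictly outward on $\pa M_j$ if $c_j$ is chosen small enough. Lemma \ref{crit} provides the critical point.

\subsection{The case $\sigma=1$, $n=4$}

By hypothesis we now have $\max T<0$. By Lemma \ref{point}(ii), there are points $a=a_j$ at which $A=A(a)$ has a positive eigenvalue $\mu=\mu_j\to0$. Choose normal coordinates in which $A$ is diagonal. Along a subsequence, $A\to A_\infty$ and $A_{kk}/\mu\to m_k\in[-\infty,\infty]$. Set
\[
\rho=\mu^{3/4},\qquad \delta=\mu^{5/4},\qquad \tau=\mu^{11/8},
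\]
so that $\delta^2=\mu\rho^2$ and $\mu\rho\ll\rho^2\ll\tau\ll\delta$. Take
\[
\kappa=K_a+\rho^2a\cdot x+\tau\,\xi\cdot x,\qquad x_{1,2}=\tau z\pm\rho w,\qquad \delta_i=\delta e^{s_i}.
\]
We write $w=re+w'+w''$. Here $e$ lies in the unit sphere $M$ of the coordinates with $m_k=1$, and $w'$ comprises the other coordinates with finite $m_k$. In the remaining coordinates we put $w''_k=\mu y_k/|A_{kk}|$, with $y_k$ bounded. Then $Aw=O(\mu)$, and Taylor's formula gives
\begin{gather*}
k_{1,2}=\rho^2\pm\tau\rho\,\xi\cdot w+o(\tau\rho),\\
\nabla\kappa(x_1)+\nabla\kappa(x_2)=2\tau(\xi+Az)+o(\tau),\qquad
\nabla\kappa(x_1)-\nabla\kappa(x_2)=2\rho Aw+o(\mu\rho).
\end{gather*}
In the last formula, the cubic part of $K_a$ contributes only $O(\tau\rho)$.

Thus $\theta_i$ and $\va_i^2$ are $O(\mu)$, and $\al_i$ is comparable to $1/\rho$. By Lemma \ref{err}, Proposition \ref{red} applies, with
\[
R=O(\mu/\rho)=O(\mu^{1/4}),\qquad R^2+S=O(\mu^2|\log\mu|/\rho^2).
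\]
After multiplication by $\rho^4$, the error in \eqref{Fd} is $o(\delta^2)$, and that in \eqref{Fx} is $o(\mu\rho)$. Replacing $\rho^4k_i^{-2}$ by $1$ in \eqref{Fx} costs $O(\tau^2/\rho)=o(\mu\rho)$. By \eqref{mom},
\[
\rho^4\int x'v_+^4=\sum_i\rho^4k_i^{-2}x_i+O(\mu\rho)=2\tau\big(z-2(\xi\cdot w)w\big)+o(\tau).
\]
We conclude, writing $w=re+w'$ in the limits, that
\begin{align}
\rho^4\tau^{-2}\nabla_{(z,\xi)}F&\to-\tfrac12\big(\xi+A_\infty z,\ z-2(\xi\cdot w)w\big),\label{block}\\
\rho^4\delta^{-2}\pa_{w_k''}F&\to-\tfrac12(\operatorname{sgn}m_k)\,y_k,\nonumber\\
\rho^4\delta^{-2}\nabla_{(r,w',s)}F&\to\nabla G,\nonumber
\end{align}
where, with $\beta=-b_1\operatorname{tr}A_\infty>0$,
\[
G=-\frac{|w|^2}4-\frac14\sum_k(m_k-1)(w_k')^2+e^{s_1+s_2}\Big(2\beta\cosh(s_1-s_2)-\frac{b_2}{4|w|^2}\Big).
\]
The linear map of $(z,\xi)$ in \eqref{block} is symmetric, and it is invertible because $A_\infty w=0$. The function $G$ has the critical point
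\[
w'=0,\qquad s_1=s_2,\qquad |w|^2=b_2/(8\beta),\qquad e^{s_1+s_2}=|w|^4/b_2 .
\]
It is nondegenerate. Indeed, in the coordinates $(w',s_1-s_2,|w|^2,e^{s_1+s_2})$ the Hessian consists of nonzero diagonal entries for $w'$ and $s_1-s_2$, and a $2\times2$ block of determinant $-b_2^2/(16|w|^8)$. Lemma \ref{crit} again provides a critical point of $F$.

\subsection{The case $\sigma=1$, $n=2$}

We use the following theorem of Han \cite{H} and Chang--Liu \cite{CLiu}; see also \cite[Theorem 1.2]{An}. Let $\kappa$ be a smooth Morse function on $\mathbb S^2$ that is positive somewhere. Suppose that $0$ is a regular value, and that $\Delta\kappa\ne0$ at the critical points in $\{\kappa>0\}$. Then $\kappa$ is realizable if
\be\label{index}
\sum_{\nabla\kappa=0,\ \kappa>0,\ \Delta\kappa<0}\operatorname{sgn}\det\nabla^2\kappa\neq1 .
\ee

Suppose that no $\kappa_y=K-y\cdot x$, $y\in\R^3$, is realizable. A point $x$ is critical for $\kappa_y$ with value $c$ exactly when
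\[
y=\mathcal Y(x,c):=Y(x)-cx .
\]
The Hessian there is $A(x)-c$. Since $dY=A$, the Jacobian of the proper map $\mathcal Y:\mathbb S^2\times\R\to\R^3$ is $\det(A-c)$, for a suitable orientation. Also $\operatorname{tr}(A-c)=T-2c<0$ for $c>0$. By Sard's theorem, the result just quoted applies to $\kappa_y$ for almost every $y$ in the open set
\[
\mathcal O=\{y:\max\kappa_y>0\}.
\]
The sum in \eqref{index} is the degree at $y$ of $\mathcal Y$ restricted to $\{c>0\}$. So this degree equals $1$ almost everywhere in $\mathcal O$.

By Stokes' theorem, for every $V\in C_c^\infty(\mathcal O,\R^3)$,
\be\label{stokes}
4\pi\int_{\mathbb S^2}V(Y(x))\cdot x\,\det A(x)=\pm\int_{\mathcal O}\operatorname{div}V\,dy=0 .
\ee
Take $a$ as in Lemma \ref{point}(i). Then $\det A(a)<0$ and $Y(a)\in\mathcal O$. Thus $Y$ embeds a small disc $D$ around $a$ onto a surface $\Sigma\subset\mathcal O$. By \eqref{stokes} and the area formula,
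\[
\sum_{Y(\tilde x)=y}\tilde x\,\operatorname{sgn}\det A(\tilde x)=0\quad\mbox{for almost every }y\in\Sigma .
\]
So for almost every $x\in D$ there is $\tilde x\ne x$ with $Y(\tilde x)=Y(x)$ and $\det A(\tilde x)\ne0$. The tangent planes of the two sheets are $x^\perp$ and $\tilde x^\perp$. Transversal intersections with $\Sigma$ lie on countably many curves, so $\tilde x=-x$ for almost every $x\in D$.

By continuity, $Y(-x)=Y(x)$ on $D$. Taking the scalar product with $x$ gives $K(-x)=-K(x)$ on $D$. Hence $T(-a)=-T(a)>0$, contrary to $T\le0$. This completes the proof of Theorem \ref{thmA}.\qed

\end{document}
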